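\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{examples}[definition]{Examples}
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\lat}{{\blacktriangleright}}
\newcommand{\CC}{\mathcal C}
\newcommand{\WW}{\mathcal W}
\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\can}{\mathsf{can}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\cms}{\mathsf{CMS}}
\newcommand{\cpob}{\mathsf{CPO}_\bot}
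\newcommand{\inn}{\mathsf{in}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cut}[1]{\lfloor #1\rfloor}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\letin}[2]{\mathsf{let}\ #1\ \mathsf{in}\ #2}

\title{Guarded Iteration Theories:\\ Complete Axioms for Guarded (Co-)recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milius and Litak proved that unique guarded fixpoint operators satisfy the guarded Conway axioms and uniformity, and asked whether these properties are complete. We prove that they are, for an arbitrary pointed endofunctor on a cartesian category. Uniformity can be replaced by the identities associated with a class of finite groups exactly when every finite simple group divides a member of the class. We describe the classifying categories, exhibit a single complete metric model, and show that the equational theory is decidable in polynomial time but not finitely axiomatizable. Two further axioms on the delay functor give completeness for the topos of trees and for the usual metric model. We also settle the three numbered open problems of Milius and Litak, on dinaturality and on fixpoint objects.
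\end{abstract}

\section{Introduction}

Recursive definitions can be interpreted in many ways, but the equations between them depend remarkably little on the choice. Least fixpoints in complete partial orders and unfoldings into infinite trees validate the same identities, those of the iteration theories of Bloom and \'Esik~\cite{BE93,SP00}. These identities can be obtained by adding to the Conway axioms either
\begin{itemize}
\item a uniformity rule for tuples of projections, or
\item one identity for each finite group~\cite{E99}.
\end{itemize}

In guarded recursion, a recursive call is made under a type constructor $\lat$, the \emph{delay} or \emph{``later'' modality}. Typical models are complete metric spaces and the topos of trees~\cite{BMSS12}, where guarded fixpoints are unique. Milius and Litak~\cite{ML17} formulated guarded versions of the Conway axioms and of uniformity, and proved them sound for all unique guarded fixpoint operators. They named completeness and the description of classifying theories as the long-term goal, and asked whether uniformity suffices. The new difficulty is that $\lat$ acts on morphisms, including recursively defined ones, without having to preserve products or carry a strength.

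This paper proves completeness with no additional assumption on $\lat$. Section~\ref{sec:fix} recalls the setting. In Section~\ref{sec:prop} we derive dinaturality from the Conway axioms, removing both hypotheses of~\cite[Proposition~3.15]{ML17}, and answer Open Problems~3.8, 3.16 and~3.17 of that paper. Dinaturality then allows us to transfer \'Esik's theorem on group identities to the guarded setting.

Section~\ref{sec:compl} contains the main result, Theorem~\ref{thm:main}: an identity holds for all unique guarded fixpoint operators iff it follows from the Conway axioms and uniformity, iff it follows from the Conway axioms and the group identities. The classifying categories and the decision procedure are corollaries. In Section~\ref{sec:std} we axiomatize the identities of the topos of trees and of the usual metric model. They turn out to be exactly those that become identities of iteration theories when all delays are erased.

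The closest subsequent work we know of treats guardedness as a predicate on morphisms. In that setting Goncharov and Schr\"oder~\cite{GS18} relate guarded traces to guarded Conway operators. Goncharov, Schr\"oder, Rauch and Pir\'og~\cite{GSRP19} show that complete Elgot monads are the iteration-congruent retracts of guarded iterative monads, a result akin to the last part of Corollary~\ref{cor:free}. These results do not concern the equational theory of a language containing $\lat$. Our proofs use \'Esik's theorem as a black box and adapt several classical techniques, which we credit where they occur. Three technical arguments are placed in appendices.

\subsection{Notational Conventions}

Objects also denote their identity morphisms, $\pi$ denotes projections and $\Delta$ diagonals. We often describe morphisms by their action on variables, understood as generalized elements, and we suppress rebracketings of products. For a finite family $(Y_i)$ we put
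\[
\can=\tup{\lat\pi_i}_i\colon \lat\textstyle\prod_i Y_i\to\prod_i\lat Y_i .
\]
$\cpob$ is the category of $\omega$-complete partial orders with a least element and continuous maps. $\cms$ is the category of \emph{nonempty} complete $1$-bounded metric spaces and non-expansive maps. Its products carry the maximum metric, and $rX$ is $X$ with all distances multiplied by $r$.

\section{Guarded Fixpoint Operators}\label{sec:fix}

In this section we recall the definitions of~\cite{ML17}, add one example, and record two rules for solving systems of equations.

\subsection{Definition and Examples}

\begin{assumption}
Throughout, $\CC$ is a category with finite products, $\lat$ is an endofunctor of $\CC$, and $p\colon\Id\to\lat$ is a natural transformation. We write $\vec p=\prod_i p_{Y_i}$, so that $\vec p=\can\cdot p$.
\end{assumption}

\begin{definition}
A \emph{dagger} assigns to each $f\colon\lat X\times A\to X$ a morphism $f^\dagger\colon A\to X$. We consider the following laws, for all morphisms of fitting types:
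\begin{align}
f^\dagger&=f\cdot\tup{p\cdot f^\dagger,A},\tag{$\dagger$}\\
f^\dagger\cdot h&=(f\cdot(\lat X\times h))^\dagger,\tag{P}\\
(g\cdot f)^\dagger&=g\cdot(f\cdot(\lat g\times A))^\dagger,\tag{C}\\
f^{\dagger\dagger}&=(f\cdot(\Delta\times A))^\dagger,\tag{$\dagger\dagger$}\\
h\cdot f=g\cdot(\lat h\times A)\ &\Longrightarrow\ h\cdot f^\dagger=g^\dagger.\tag{U}
\end{align}
A \emph{guarded fixpoint category} has a dagger satisfying $(\dagger)$. It is \emph{unique} if $f^\dagger$ is always the only solution of $(\dagger)$. The first four laws are the \emph{Conway axioms}, and they define \emph{guarded Conway categories}. Such a category is \emph{uniform} if (U) holds.
\end{definition}

Every unique guarded fixpoint category is a uniform guarded Conway category~\cite[Theorem~3.4]{ML17}.

\begin{examples}\label{ex:cats}
All but (4) are taken from~\cite{ML17}.
\begin{enumerate}[(1)]
\item For $\lat=\Id$ and $p=\id$, guarded Conway categories are ordinary Conway categories. An example is $\cpob$ with least fixpoints.
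\item For $0<r<1$, let $\cms_r$ be $\cms$ with $\lat X=rX$ and $p(x)=x$. It is unique by Banach's theorem.
\item The \emph{topos of trees} is the category of presheaves on $\omega$, with $\lat X(0)=1$, $\lat X(n+1)=X(n)$, and $p$ given by restriction. It is unique.
\item Let $U=\{0,1\}^\omega$, where distinct sequences have distance $2^{-n}$ if their longest common prefix has length $n$. Put $\ast=0^\omega$. The \emph{tagged metric model} $\WW$ is $\cms$ with
\[
\lat X=U\times\tfrac12X,\qquad \lat f=U\times f,\qquad p(x)=(\ast,x).
\]
Given $f\colon\lat X\times A\to X$, each map $x\mapsto f(\ast,x,a)$ is a contraction and has a unique fixpoint $x_a$. From $d(x_a,x_{a'})\le\max\{\frac12d(x_a,x_{a'}),d(a,a')\}$ we see that $a\mapsto x_a$ is non-expansive. Thus $\WW$ is unique.
\item A \emph{let-ccc with a fixpoint object}~\cite{CP92} is a cartesian closed category with a strong monad $T$, an initial algebra $\iota\colon T\Omega\to\Omega$ for the functor $T$, and an equalizer $\omega\colon1\to\Omega$ of $\iota\cdot\eta$ and $\id$. Each $f\colon TX\times A\to X$ determines a unique $\mathsf{it}(f)\colon A\times\Omega\to X$ with
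\begin{equation}\label{eq:it}
\mathsf{it}(f)(a,\iota m)=f\bigl(\letin{n\Leftarrow m}{\eta(\mathsf{it}(f)(a,n))},\,a\bigr).
\end{equation}
Put $\lat=T$, $p=\eta$ and $f^\dagger(a)=\mathsf{it}(f)(a,\omega)$. Then $(\dagger)$, (P), (C) and (U) hold~\cite[Theorem~3.6]{ML17}.
\end{enumerate}
\end{examples}

\subsection{Systems of Equations}

Let $\CC$ be a guarded Conway category. A \emph{system} with a finite set $I$ of unknowns is a morphism $F\colon\prod_{I}\lat Y_i\times A\to\prod_{I}Y_i$. Its \emph{solution} is
\[
F^\ddagger=(F\cdot(\can\times A))^\dagger .
\]
We have $F^\ddagger(a)=F(\vec pF^\ddagger(a),a)$, and by (P) solutions commute with substitution for the parameter $a$.

\begin{lemma}[Change of variables]\label{lem:change}
Suppose that $g\colon\prod_JZ_j\to\prod_IY_i$ and $\tilde g\colon\prod_J\lat Z_j\to\prod_I\lat Y_i$ satisfy $\can\cdot\lat g=\tilde g\cdot\can$. Given $H\colon\prod_I\lat Y_i\times A\to\prod_JZ_j$, put $F=g\cdot H$ and $F'=H\cdot(\tilde g\times A)$. Then
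\[
F^\ddagger=g\cdot F'^\ddagger\qquad\text{and}\qquad \vec p\cdot F^\ddagger=\tilde g\cdot\vec p\cdot F'^\ddagger .
\]
\end{lemma}
\begin{proof}
By (C), $F^\ddagger=g\cdot(H\cdot((\can\cdot\lat g)\times A))^\dagger=g\cdot F'^\ddagger$. Moreover, $\vec p\cdot g=\can\cdot\lat g\cdot p=\tilde g\cdot\vec p$.
\end{proof}

In particular, the order of the unknowns is immaterial.

\begin{lemma}[Elimination]\label{lem:elim}
Let $I$ be the disjoint union of $J$ and $K$, and let $F=\tup{F_J,F_K}$. Regard $F_J$ as a system with parameters $(z_K,a)$ and put $E(z_K,a)=F_K(\vec pF_J^\ddagger(z_K,a),z_K,a)$. Then
\[
F^\ddagger(a)=\bigl(F_J^\ddagger(\vec pE^\ddagger(a),a),\ E^\ddagger(a)\bigr).
\]
\end{lemma}
\begin{proof}
For singletons $J$ and $K$ this is the guarded Beki\v c identity~\cite[Proposition~3.10 and Remark~3.11]{ML17}. In general, apply that identity to the objects $\prod_JY_j$ and $\prod_KY_k$ and the two components of $F\cdot(\can\times\can\times A)$, and simplify using (P) and $\can\cdot p=\vec p$.
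\end{proof}

We say that \emph{eliminating $J$ leaves $E$}.

\section{Properties of Guarded Fixpoint Operators}\label{sec:prop}

In this section we first answer the open problems of~\cite{ML17}, and then introduce the identities needed for completeness.

\subsection{Dinaturality}

\emph{Dinaturality} states that for $f\colon\lat X\times A\to Y$ and $g\colon\lat Y\times A\to X$,
\begin{equation}
(g\cdot\tup{p\cdot f,\pi_A})^\dagger=g\cdot\tup{p\cdot(f\cdot\tup{p\cdot g,\pi_A})^\dagger,A}.\tag{D}
\end{equation}
If $\lat$ preserves finite products, there are two variants. For $f\colon\lat X\times A\to Y$ and $g\colon Y\times A\to X$, put $k=g\cdot\tup{f,\pi_A}$ and $(f\triangleright g)(w,a)=f(\lat g(\can^{-1}(w,pa)),a)$. The variants are
\[
(\mathrm D_1)\quad k^\dagger=g\cdot\tup{(f\triangleright g)^\dagger,A},\qquad\qquad
(\mathrm D_2)\quad (f\triangleright g)^\dagger=f\cdot\tup{p\cdot k^\dagger,A}.
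\]
The implication from the Conway axioms to $(\mathrm D_1)$ is stated without proof in~\cite{ML17}. We include a proof because we use it later.

\begin{theorem}\label{thm:dinat}
Every guarded Conway category satisfies \textup{(D)}. If $\lat$ preserves finite products, it also satisfies $(\mathrm D_1)$ and $(\mathrm D_2)$. In fact, $(\mathrm D_1)$ and $(\dagger)$ imply $(\mathrm D_2)$.
\end{theorem}
\begin{proof}
As in the unguarded case, we solve the system $F(z,w,a)=(g(w,a),f(z,a))$ over $(X,Y)$ in both orders. Neither component depends on its own unknown, so by $(\dagger)$ each is its own solution. Eliminating the first unknown shows that $\pi_X\cdot F^\ddagger$ is the right-hand side of (D). Eliminating the second shows that it is the left-hand side.

For $(\mathrm D_1)$, law (C) gives $k^\dagger=g\cdot F^\ddagger$, where now $F$ is the system over $(Y,A)$ given by
\[
F(w,w',a)=\bigl(f(\lat g(\can^{-1}(w,w')),a),\ a\bigr).
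\]
Eliminating the second unknown gives $F^\ddagger=\tup{(f\triangleright g)^\dagger,A}$.

Finally, let $y=(f\triangleright g)^\dagger(a)$. By $(\dagger)$, naturality of $p$ and $(\mathrm D_1)$,
\[
y=f(\lat g(p(y,a)),a)=f(p\,g(y,a),a)=f(p\,k^\dagger(a),a).\qedhere
\]
\end{proof}

Unlike in the unguarded case, dinaturality can replace neither $(\dagger)$ nor (C).

\begin{proposition}\label{prop:counter}
\begin{enumerate}[\upshape(1)]
\item \textup{(D)}, \textup{(P)} and $(\dagger\dagger)$ do not imply $(\dagger)$.
\item \textup{(D)}, \textup{(P)}, $(\dagger\dagger)$ and $(\dagger)$ do not imply \textup{(C)}.
\item Without $(\dagger)$, property $(\mathrm D_1)$ does not imply $(\mathrm D_2)$.
\end{enumerate}
\end{proposition}

The counterexamples are in Appendix~\ref{app:counter}. Together with Theorem~\ref{thm:dinat}, they answer~\cite[Open Problems~3.16 and~3.17]{ML17}.

\subsection{Fixpoint Objects}

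Open Problem~3.8 of~\cite{ML17} asks whether Example~\ref{ex:cats}(5) satisfies $(\dagger\dagger)$; the case of lifting on cpo's is proved there. The related unguarded results of Simpson and Plotkin~\cite{SP00} assume sufficiently many bifree algebras, or an equational lifting monad and a natural numbers object. Here no further assumption is needed.

\begin{theorem}\label{thm:let}
Every let-ccc with a fixpoint object is a uniform guarded Conway category.
\end{theorem}
\begin{proof}
Only $(\dagger\dagger)$ is missing. Let $f\colon TX\times TX\times A\to X$. We lift $f$ to $E=X^\Omega$, where its fixpoint becomes unique. Define $e\colon E\to X$ by $e(u)=u(\omega)$, and $\alpha\colon TE\times\Omega\to TX$ by
\[
\alpha(w,n)=\letin{u\Leftarrow w}{\letin{k\Leftarrow\iota^{-1}n}{\eta(u(k))}}.
\]
Since $\iota^{-1}\omega=\eta\omega$, the monad laws give
\begin{equation}\label{eq:alpha}
\alpha(w,\omega)=Te(w),\qquad \alpha(\eta u,\iota m)=\letin{k\Leftarrow m}{\eta(u(k))}.
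\end{equation}
Let $\hat f(w,w',a)=\lambda n.\,f(\alpha(w,n),\alpha(w',n),a)$. By the first equation, $e\cdot\hat f=f\cdot(Te\times Te\times A)$. Hence $e\cdot\hat f^\dagger=f^\dagger\cdot(Te\times A)$ by (U) and (P), and $e\cdot\hat f^{\dagger\dagger}=f^{\dagger\dagger}$ by (U) again.

Put $u=\hat f^{\dagger\dagger}(a)$. Two applications of $(\dagger)$ give $u=\hat f^\dagger(\eta u,a)=\hat f(\eta u,\eta u,a)$. By the second equation in~\eqref{eq:alpha}, the uncurried form of $\hat f^{\dagger\dagger}$ therefore satisfies the equation~\eqref{eq:it} that defines $\mathsf{it}(f\cdot(\Delta\times A))$. Evaluating at $\omega$ yields $f^{\dagger\dagger}=(f\cdot(\Delta\times A))^\dagger$.
\end{proof}

\subsection{Group Identities}

\begin{definition}
Let $G$ be a finite group. For $f\colon(\lat X)^G\times A\to X$, let $f_G$ be the system whose component at $g\in G$ is $f((z_{gh})_{h\in G},a)$. The \emph{group identity} $\Gamma(G)$ is
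\[
f_G^\ddagger=\Delta\cdot(f\cdot(\Delta\times A))^\dagger .
\]
A \emph{guarded iteration category} is a guarded Conway category satisfying all group identities. A class $\GG$ of finite groups is \emph{sufficient} if every finite simple group divides (is a quotient of a subgroup of) a member of $\GG$. We write $\Gamma(\GG)$ for the identities $\Gamma(G)$ with $G\in\GG$.
\end{definition}

For $\lat=\Id$ these are \'Esik's group identities, about which we use the following result.

\begin{theorem}[\'Esik~\cite{E99}; see~{\cite[Sections~1--3]{E15}} for this formulation]\label{thm:esik}
The ordinary Conway axioms and $\Gamma(\GG)$ imply all identities between cartesian and dagger operations that hold in $\cpob$ if and only if $\GG$ is sufficient.
\end{theorem}

What we need is a many-sorted guarded form of the commutative identities of~\cite{BE93}. Let $q\colon I\to J$ be a map of finite sets. Suppose that for each $j\in J$ we have an object $Y_j$, indices $c(j,1),\dots,c(j,m_j)\in J$ and a morphism $K_j\colon\prod_k\lat Y_{c(j,k)}\times A\to Y_j$. Suppose that for each $i\in I$ we have indices $d(i,1),\dots,d(i,m_{qi})\in I$ with $q(d(i,k))=c(qi,k)$. Define systems $F$ over $(Y_{qi})_{i\in I}$ and $F'$ over $(Y_j)_{j\in J}$ by
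\begin{equation}\label{eq:cover}
F_i(z,a)=K_{qi}((z_{d(i,k)})_k,a),\qquad F'_j(z,a)=K_j((z_{c(j,k)})_k,a).
\end{equation}
The \emph{covering identity} for these data states that $(F^\ddagger)_i=(F'^\ddagger)_{qi}$ for all $i\in I$.

\begin{proposition}\label{prop:cover}
A guarded Conway category satisfies all covering identities if
\begin{enumerate}[\upshape(1)]
\item it is uniform, or
\item it satisfies $\Gamma(\GG)$ for a sufficient class $\GG$.
\end{enumerate}
In both cases it is a guarded iteration category.
\end{proposition}
\begin{proof}
For (1), the morphism $h=\tup{\pi_{qi}}_{i\in I}$ satisfies $h\cdot F'\cdot(\can\times A)=F\cdot(\can\times A)\cdot(\lat h\times A)$, so (U) applies. Part (2) is proved in Appendix~\ref{app:cover}. Finally, $\Gamma(G)$ is the covering identity with $I=G$, $|J|=1$ and $d(g,h)=gh$.
\end{proof}

\section{Completeness}\label{sec:compl}

In this section we state and prove the main theorem. We reduce terms to finite graphs in normal form, and show that the value of such a graph at one point of $\WW$ determines it up to bisimilarity.

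\begin{definition}
Given a set of \emph{sorts}, a \emph{type} is a finite list of factors, and a \emph{factor} is a sort or an expression $\lat A$ with $A$ a type. Lists stand for products. The \emph{depth} $|A|$ is the maximal nesting of $\lat$ in $A$. A \emph{signature} $\Sigma$ consists of sorts and of \emph{symbols} $\sigma\colon A\to B$ between types. \emph{Terms} are built from symbols, projections and the $p_A$ by composition, tupling, $\lat$ and $\dagger$.

An \emph{interpretation} in a guarded fixpoint category assigns objects to sorts and morphisms to symbols, and thereby a morphism $\sem t$ to each term $t$. An \emph{identity} is a pair $s=t$ of parallel terms. It \emph{holds} in a category if $\sem s=\sem t$ under every interpretation of its sorts and symbols.
\end{definition}

Replacing a symbol by the tuple of its components, we assume that the codomain of each symbol is a single factor. Derivability means derivability in equational logic, where the laws of finite products, functoriality of $\lat$ and naturality of $p$ are always available. Terms modulo derivability form a model of the chosen axioms. Hence an identity is derivable iff it holds in all their models.

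\begin{theorem}\label{thm:main}
Let $\GG$ be a sufficient class of finite groups. For every identity the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item it holds in all unique guarded fixpoint categories;
\item it holds in $\WW$;
\item it is derivable from the Conway axioms and $\Gamma(\GG)$;
\item it holds in all uniform guarded Conway categories.
\end{enumerate}
If $\GG$ is not sufficient, then some identity satisfies \textup{(1)} but not \textup{(3)}.
\end{theorem}

Guarded daggers and guarded cartesian traces are interdefinable, and the translation respects uniformity~\cite[Section~4]{ML17}. So the theorem also gives completeness of the axioms of uniform guarded traced categories.

\subsection{Nets}

Let $\CC$ be a guarded Conway category.

\begin{definition}
A \emph{net} $N\colon(A_1,\dots,A_m)\to(B_1,\dots,B_n)$ has a finite set of nodes $v$, each carrying an object $X_v$. There is one \emph{input node} for each $i\le m$, carrying $A_i$. Every other node has a list $\vec w$ of \emph{argument} nodes and is either
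\begin{itemize}
\item an \emph{operation node} $v=f(\vec w)$, labelled by a morphism $f\colon\prod_kX_{w_k}\to X_v$, or
\item a \emph{delay node} $v=p(\vec w)$, where $X_v=\lat Y_v$ and $Y_v=\prod_kX_{w_k}$.
\end{itemize}
There is also a list of \emph{output nodes}, carrying $B_1,\dots,B_n$. Edges lead from nodes to their arguments, and every cycle must contain a delay node. A \emph{homomorphism} of parallel nets is a map on nodes that preserves objects, kinds, labels, argument lists, and the lists of inputs and outputs.
\end{definition}

Introduce a variable $z_v\colon\lat Y_v$ for each delay node. By the condition on cycles, we can define morphisms $\cut v(z,a)$ recursively: $\cut v$ is $a_i$ for the $i$th input, $z_v$ for a delay node, and $f(\cut{\vec w})$ for $v=f(\vec w)$. Let $F_N$ be the system whose component at a delay node $v=p(\vec w)$ is $\cut{\vec w}$, and let $O_N=\cut{\vec o}$ for the list $\vec o$ of outputs. The \emph{value} of a node $v$ is $\cut v(\vec pF_N^\ddagger(a),a)$, and the value of $N$ is
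\[
\sem N(a)=O_N(\vec pF_N^\ddagger(a),a).
\]
By $(\dagger)$, the values of the nodes satisfy the equations of the net.

\begin{construction}
The \emph{composite} $N'\circ N$ is the disjoint union of $N$ and $N'$ with each input of $N'$ replaced by the corresponding output of $N$. The \emph{pairing} $\tup{N,N'}$ is the disjoint union with corresponding inputs identified and the output lists concatenated. Suppose that the first $k$ inputs of $N$ carry $\lat Y_1,\dots,\lat Y_k$ and that the output list consists of $k$ blocks with products $Y_1,\dots,Y_k$. The \emph{feedback} $N^\ddagger$ turns the $i$th of these inputs into a delay node whose arguments are the $i$th block, and keeps the outputs.
\end{construction}

\begin{lemma}\label{lem:nets}
\begin{enumerate}[\upshape(1)]
\item $\sem{N'\circ N}=\sem{N'}\cdot\sem N$, $\sem{\tup{N,N'}}=\tup{\sem N,\sem{N'}}$ and $\sem{N^\ddagger}=\sem N^\ddagger$.
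\item Suppose that $N$ has nodes $v=\lat s(w)$ and $w=p(\vec u)$, where $s=\sem S$ for a net $S$ whose inputs match $\vec u$. Add a copy of $S$ with its inputs replaced by $\vec u$, and turn $v$ into a delay node whose arguments are the outputs of the copy. This does not change $\sem N$.
\item In a guarded iteration category, $\sem N=\sem{N'}$ whenever there is a homomorphism $q\colon N\to N'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In each case eliminate the delay nodes of $N$. For the composite this leaves $F_{N'}(z',\sem N(a))$, and for the pairing it leaves $F_{N'}$. Both claims follow by (P). For the feedback it leaves the system $\sem N$, so the value is $\sem N(\vec p\sem N^\ddagger(a),a)=\sem N^\ddagger(a)$.

(2) Define $H(z,z_v,a)$ and $O(z,z_v,a)$ like $F_N$ and $O_N$, but treating $v$ as a further variable $z_v$. Put $g=\tup{\id,s\cdot\pi_w}$ and $\tilde g=\tup{\id,\lat s\cdot\pi_w}$. Then $\can\cdot\lat g=\tilde g\cdot\can$, and
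\[
F_N=H\cdot(\tilde g\times A),\qquad O_N=O\cdot(\tilde g\times A).
\]
In the new net, the copy of $S$ receives the input $H_w$, and $v$ is the only old node that refers to the new nodes. So the output map is $O$, and eliminating the delay nodes of the copy leaves $\tup{H,s\cdot H_w}=g\cdot H$. Now apply the second equation of Lemma~\ref{lem:change}.

(3) Let $I$ and $J$ be the sets of delay nodes of $N$ and $N'$. Unfold the arguments of $j\in J$ into finite trees, stopping at inputs and delay nodes. Let $c(j,k)$ be the delay node at the $k$th leaf of the latter kind, and let $K_j$ be the morphism that the trees define when these leaves are read as distinct variables. The trees of $i\in I$ are those of $qi$, except that their delay leaves $d(i,k)$ are preimages of the $c(qi,k)$. Thus $F_N$ and $F_{N'}$ have the form~\eqref{eq:cover}. By Proposition~\ref{prop:cover}, $i$ and $qi$ have the same value. By the recursion defining $\cut v$, so do $v$ and $qv$ for every node $v$.
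\end{proof}

\subsection{Normal Forms}

We now use nets as syntax, with factors in place of objects.

\begin{definition}
\emph{Prenormal} and \emph{normal} nets are defined by simultaneous induction. In a prenormal net, each operation node is a \emph{symbol node} $v=\sigma(\vec w)$ or a \emph{box} $v=\lat S(w)$, where $S$ is a normal net. The arguments of a delay node of type $\lat D$ carry the factors of $D$. Inputs and symbol nodes are called \emph{neutral}. A node is \emph{proper} if its type is a sort or it is not neutral. We require all outputs, and all arguments of symbol nodes and delay nodes, to be proper.

A \emph{redex} is a box whose argument is not neutral, and its \emph{degree} is the depth of the type of that argument. A net is normal if it is prenormal and has no redex. Its \emph{height} is the maximal nesting of boxes.
\end{definition}

Note that a proper node is neutral iff its type is a sort. An interpretation turns a prenormal net into a net in $\CC$, with boxes labelled by $\lat\sem S$. Nets or terms are \emph{equivalent} if they have the same value under every interpretation in every guarded Conway category. The next proof uses the familiar measure from weak normalization of the simply typed $\lambda$-calculus.

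\begin{proposition}\label{prop:nf}
Every prenormal net, and every term, is equivalent to a normal net.
\end{proposition}
\begin{proof}
We treat prenormal nets with all degrees at most $d$ by induction on $d$, with an inner induction on the multiset of degrees. Degrees are positive, so there is nothing to prove for $d=0$.

Suppose there is a redex. Since no cycle consists of boxes, by following arguments we find a redex $v=\lat S(w)$ such that $w$ is not a redex. Let $\lat D$ be the type of $w$. Then $v$ has degree $|D|+1\le d$, and there are two cases.

\emph{Case $w=\lat R(u)$ with $u$ neutral.} The net $S\circ R$ is prenormal. The argument of each of its redexes is an output of $R$, so its degrees are at most $|D|<d$. It is therefore equivalent to a normal net $Q$. Replace the equation of $v$ by $v=\lat Q(u)$. By functoriality, $\cut v$ is unchanged, and hence so is the value of the net. One redex has disappeared and none has been created.

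\emph{Case $w=p(\vec u)$.} Apply Lemma~\ref{lem:nets}(2). The result is prenormal, because the nodes $\vec u$ and the outputs of $S$ are proper. The node $v$ is no longer a redex and is still not neutral. Each new redex is a box in the copy of $S$ with its argument among $\vec u$, so it has degree at most $|D|$.

In both cases the multiset of degrees decreases. This proves the claim for nets.

For terms, first define a normal net $I_A$ equivalent to $\id_A$ by induction on depth: an input whose type is a sort is its own output, and an input $w$ of type $\lat D$ gives the output $\lat I_D(w)$. Projections are obtained by selecting outputs of $I_A$. For $p_A$ or $\sigma\colon A\to B$, put a delay node or a symbol node on the outputs of $I_A$; if $B=\lat D$, follow the symbol node by a box $\lat I_D$. If $t$ is equivalent to the normal net $S$, then $\lat t$ is equivalent to a single box $\lat S$ on an input. Finally, composition, pairing and feedback of normal nets give prenormal nets. So Lemma~\ref{lem:nets}(1) and the first part deal with composition, tupling and $\dagger$.
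\end{proof}

\begin{definition}
By induction on height, call two parallel normal nets \emph{bisimilar} if there is a relation between their nodes with the following properties. Corresponding inputs are related, and so are corresponding outputs. Related nodes have the same type, and they are corresponding inputs, symbol nodes with the same symbol, delay nodes, or boxes with bisimilar labels. Corresponding arguments of related nodes are related.
\end{definition}

\subsection{A Generic Interpretation}

Fix a finite signature. We interpret it in $\WW$ so that neutral nodes can be read off from their values, in the spirit of normalization by evaluation~\cite{BS91}.

\begin{construction}\label{con:generic}
Interpret every sort by $U$. As a set, $\sem A$ is then a finite power of $U$, and its metric is at least $2^{-|A|}$ times the maximum metric.

For $n,k\ge0$, consider the map $U^k\to U$ that interleaves its arguments and prefixes the result by $0^n1$; for $k=0$ take the constant $0^n10^\omega$. It is injective and $2^{-n}$-Lipschitz. Images for distinct $n$ are disjoint, and none contains $\ast$. Using pairwise distinct $n\ge1$, choose such \emph{constructors} as follows: a constant $\inn_i\in U$ for each $i\ge1$, and a map $\kappa_\sigma\colon\sem A\to U$ with $n\ge|A|$ for each symbol $\sigma\colon A\to B$. Each $\kappa_\sigma$ is non-expansive.

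By induction on depth, define isometric maps ${\uparrow_B}\colon U\to\sem B$ for factors $B$, and points $e_A\in\sem A$ for types $A=(A_1,\dots,A_m)$:
\[
{\uparrow_b}(u)=u\ \text{ for a sort }b,\qquad {\uparrow_{\lat D}}(u)=(u,e_D),\qquad e_A=({\uparrow_{A_i}}(\inn_i))_{i\le m}.
\]
The \emph{generic interpretation} assigns ${\uparrow_B}\cdot\kappa_\sigma$ to $\sigma\colon A\to B$.
\end{construction}

\begin{proposition}\label{prop:sep}
For normal nets $N,N'\colon A\to B$ the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $\sem N(e_A)=\sem{N'}(e_A)$ under the generic interpretation;
\item $N$ and $N'$ are bisimilar;
\item $\sem N=\sem{N'}$ under every interpretation in every guarded iteration category.
\end{enumerate}
\end{proposition}
\begin{proof}
(a)$\Rightarrow$(b). We use induction on the larger of the two heights. Write $\bar v$ for the value of a node $v$ at $e_A$, and call its first $U$-coordinate the \emph{head} of $v$. Since arguments of boxes are neutral, we have
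\[
\bar v=\begin{cases}
{\uparrow}(\inn_i)&\text{if $v$ is the $i$th input},\\
{\uparrow}(\kappa_\sigma(\bar w_1,\dots,\bar w_k))&\text{if }v=\sigma(\vec w),\\
(\ast,\bar w_1,\dots,\bar w_k)&\text{if }v=p(\vec w),\\
(u,\sem S(e_D))&\text{if $v=\lat S(w)$, where $w$ has type $\lat D$ and head $u$}.
\end{cases}
\]
Thus the head of a neutral node differs from $\ast$. It determines the input index or symbol of that node, hence its type and value, and it determines the values of its arguments.

Relate $v$ in $N$ to $v'$ in $N'$ if they have the same type and value and are both neutral or both not neutral. Proper nodes of equal type and value are related. In particular corresponding outputs are, by (a). Corresponding inputs are clearly related. Now let $v$ be related to $v'$.
\begin{itemize}
\item If both are neutral, they are corresponding inputs or carry the same symbol. In the latter case corresponding arguments are proper, with equal types and values, and so are related.
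\item If neither is neutral and their head is $\ast$, both are delay nodes. Corresponding arguments are related for the same reason.
\item Otherwise $v=\lat S(w)$ and $v'=\lat S'(w')$, where the neutral nodes $w$ and $w'$ have the same head. So $w$ and $w'$ are related, and have a common type $\lat D$. Then $S$ and $S'$ are parallel and $\sem S(e_D)=\sem{S'}(e_D)$. They are bisimilar by induction.
\end{itemize}

(b)$\Rightarrow$(c). Fix an interpretation. By induction on height, related boxes are labelled by the same morphism. As in the classical argument for regular trees~\cite{BE93}, the related pairs therefore form a net, with componentwise arguments, inputs and outputs. A cycle in it projects to a closed walk in $N$, so it contains a delay node. Both projections are homomorphisms, and Lemma~\ref{lem:nets}(3) applies.

(c)$\Rightarrow$(a). Being unique, $\WW$ is a guarded iteration category.
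\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)$\Rightarrow$(2) holds because $\WW$ is unique. For (2)$\Rightarrow$(3), choose normal nets equivalent to the two sides, by Proposition~\ref{prop:nf}. They satisfy (a) of Proposition~\ref{prop:sep}, hence (c). By Proposition~\ref{prop:cover}(2), the identity holds in all models of the Conway axioms and $\Gamma(\GG)$, so it is derivable. The implication (3)$\Rightarrow$(4) follows from Proposition~\ref{prop:cover}(1), and (4)$\Rightarrow$(1) is~\cite[Theorem~3.4]{ML17}.

Now let $\GG$ be insufficient. By Theorem~\ref{thm:esik}, applied to $\GG$ and to the class of all finite groups, some ordinary Conway category satisfies $\Gamma(\GG)$ but violates a group identity $\Gamma(H)$. Equipped with $\lat=\Id$, it shows that the guarded identity $\Gamma(H)$ fails (3). This identity satisfies (1) by Proposition~\ref{prop:cover}(1).
\end{proof}

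\subsection{Classifying Categories and Decidability}

Call an identity \emph{valid} if it satisfies condition (1) of Theorem~\ref{thm:main}. For any signature $\Sigma$, let $\FF(\Sigma)$ be the category of types and of terms modulo the Conway axioms and all group identities. By construction it is the classifying guarded iteration category: an interpretation of $\Sigma$ in a guarded iteration category extends to a structure-preserving functor on $\FF(\Sigma)$, uniquely up to isomorphism.

\begin{corollary}\label{cor:free}
$\FF(\Sigma)$ is a unique guarded fixpoint category, so it is also classifying for unique guarded fixpoint categories and for uniform guarded Conway categories. Its morphisms are the bisimilarity classes of normal nets. Every small guarded iteration category is the image of a unique guarded fixpoint category under a full, structure-preserving functor that is surjective on objects.
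\end{corollary}
\begin{proof}
If $s=f\cdot\tup{p\cdot s,A}$ is derivable, then it holds in $\WW$. So $s=f^\dagger$ holds in $\WW$, and is therefore derivable. The description of morphisms follows from Propositions~\ref{prop:nf} and~\ref{prop:sep}, since the value of a normal net is given by a term. For the last claim, take a sort for each object and a symbol $A\to B$ for each morphism $\sem A\to\sem B$, and extend the tautological interpretation.
\end{proof}

\begin{corollary}
Validity is not axiomatized by any finite set of identities. It is decidable in polynomial time, for terms written with the types of all their subterms.
\end{corollary}
\begin{proof}
Finitely many valid identities are derivable from the Conway axioms and $\Gamma(\GG)$ for a finite $\GG$. Such a class is not sufficient, as there are cyclic groups of arbitrarily large prime order. This proves the first claim.

By Propositions~\ref{prop:nf} and~\ref{prop:sep}, an identity $s=t$ with domain $A$ is valid iff $\sem s(e_A)=\sem t(e_A)$ under the generic interpretation. In this evaluation each occurrence of a subterm is applied to one argument: we have $\lat f=U\times f$, and the body of $f^\dagger$ is applied at the fixpoint. Introduce an unknown for each $U$-coordinate of the argument and of the result of each occurrence. There are polynomially many unknowns. Each is defined as a copy of another, as $\ast$, or as a constructor applied to unknowns.

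There is no cycle of copies. To see this, give a coordinate of a type weight $n$ if its metric is scaled by $2^{-n}$. By induction on terms, the equations of a term contain no cycle of copies, and copying from its argument to its result never decreases weight. The only case that could create a cycle is $f^\dagger$, and there the feedback through $p$ increases weight by one.

Eliminating copies leaves a finite graph labelled by $\ast$ and constructors. Nodes with equal values are bisimilar, since constructors are injective with disjoint images omitting $\ast$. Conversely, the largest distance $\delta$ between values of bisimilar nodes satisfies $\delta\le\delta/2$, so it is $0$. Bisimilarity in a finite graph is decidable in polynomial time by partition refinement.
\end{proof}

\section{The Topos of Trees and Metric Spaces}\label{sec:std}

In this section we turn to the two best-known models. They satisfy identities that are not valid in general. For instance $\lat p=p\lat$ fails in $\WW$, where the two sides send $(u,x)$ to $(u,\ast,x)$ and to $(\ast,u,x)$.

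Call the delay \emph{standard} if it preserves finite products and $\lat p=p\lat$. This is the case in Examples~\ref{ex:cats}(1)--(3). For standard delays we allow the morphisms $\can^{-1}$ in terms.

\begin{theorem}\label{thm:std}
Let $\GG$ be sufficient and $0<r<1$. For every identity, possibly involving $\can^{-1}$, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item it holds in the topos of trees;
\item it holds in $\cms_r$;
\item it holds in $\cpob$ with $\lat=\Id$, that is, erasing all delays gives an identity of iteration theories;
\item it holds in all uniform guarded Conway categories with a standard delay;
\item it is derivable from the Conway axioms, $\Gamma(\GG)$, $\lat p=p\lat$ and the equations making $\can^{-1}$ inverse to $\can$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:std}. Sufficiency of $\GG$ is again necessary, because the countermodels in the proof of Theorem~\ref{thm:main} have $\lat=\Id$.

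\section{Conclusions and Future Work}

The properties isolated by Milius and Litak account for every identity of unique guarded fixpoint operators. We have given equational axiomatizations, with an exact condition on the groups they require, and have described the classifying categories. By Theorem~\ref{thm:let}, all these identities also hold in let-ccc's with a fixpoint object, although fixpoints there need not be unique.

Our completeness results concern identities in the cartesian language of~\cite{ML17}. We make no claim about its extension by function types, or about guarded traces for non-cartesian tensor products. Both are natural next questions.

\appendix

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

Let $S=\{0<\tau<1<\infty\}$ be the commutative semiring with addition $\max$, zero $0$, unit $1$, and $\tau\tau=\tau$, $\tau\infty=\infty\infty=\infty$. Matrices over $S$ form a cartesian category whose objects are natural numbers and whose products are sums. In (1) and (2), $\lat$ fixes objects, so $f\colon\lat X\times A\to X$ is a block matrix $(M\ K)$. We put $M^*=\sum_{n\ge0}M^n$ and use the usual identity $(M+M')^*=(M^*M')^*M^*$.

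\medskip\noindent
(1) Take $\lat=\Id$, $p=0$ and $(M\ K)^\dagger=M^*K$. Law (P) is clear, and $(\dagger\dagger)$ is the identity just recalled. Since $p=0$, both sides of (D) equal the second block of $g$. But $(\dagger)$ says that $M^*K=K$, which fails for $M=\infty$ and $K=1$.

\medskip\noindent
(2) Let $\lat$ act entrywise by the semiring homomorphism that sends $\tau$ to $1$ and fixes the other elements. Multiplication by $\tau$ is a natural transformation $p\colon\Id\to\lat$. Let $\Lambda(M)$ be the diagonal matrix whose $i$th entry is $\infty$ if $M_{ii}\ge1$ and $0$ otherwise. Put
\[
\widetilde M=\tau M+\Lambda(M),\qquad (M\ K)^\dagger=\widetilde M^*K .
\]
The map $\Lambda$ is additive, and $\Lambda(M)\le\tau M\Lambda(M)$. If $M$ is a multiple of $\tau$, then $\Lambda(M)\le\tau M$.

Law (P) is clear. From $\Lambda(M)\widetilde M^*\le\tau M\Lambda(M)\widetilde M^*\le\tau M\widetilde M^*$ we get $\widetilde M^*=1+\tau M\widetilde M^*$, which gives $(\dagger)$. Both daggers in (D) are applied to matrices whose first block $M$ is a multiple of $\tau$. There $\widetilde M=\tau M$, so the dagger is the least solution of $(\dagger)$. Hence (D) is the rolling rule for least fixpoints of the monotone maps $x\mapsto f\cdot\tup{p\cdot x,A}$ and $y\mapsto g\cdot\tup{p\cdot y,A}$.

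For $(\dagger\dagger)$, let $f=(M\ M'\ K)$, $Q=\widetilde M^*$ and $R=\widetilde{QM'}$. The two sides are $R^*QK$ and $(\widetilde M+\widetilde{M'})^*K=(Q\widetilde{M'})^*QK$. Since $QM'=M'+\widetilde MQM'$ and $\widetilde M$ is a multiple of $\tau$, we have $R=\tau QM'+\Lambda(M')$. Therefore
\[
R\le Q\widetilde{M'}\le \tau QM'+\tau QM'\Lambda(M')\le R+R^2,
\]
and the two stars agree.

Finally, (C) fails for $f=(1\ 1)$ and $g=\tau$. Its left-hand side is $(\tau\ \tau)^\dagger=\tau$, and its right-hand side is $\tau\cdot(1\ 1)^\dagger=\infty$.

\medskip\noindent
(3) On finite lattices and monotone maps, let $\lat X=X\times X$ and $p=\Delta$. Writing $\mu$ and $\nu$ for least and greatest fixpoints, put
\[
f^\dagger(a)=f\bigl(\mu x.f(x,x,a),\ \nu x.f(x,x,a),\ a\bigr).
\]
To check $(\mathrm D_1)$, fix $a$ and omit it. Then $(f\triangleright g)(y,y')=f(gy,gy')$. The rolling rule gives $g(\mu y.f(gy,gy))=\mu x.g(f(x,x))$, and likewise for $\nu$. Substituting these equations yields $g((f\triangleright g)^\dagger)=(g\cdot f)^\dagger$, as required.

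On the other hand, $(\dagger)$ is the instance of $(\mathrm D_2)$ in which $g$ is the projection $X\times A\to X$. On the chain $\{0<1<2\}$, let $f(x,y)$ be the number of arguments equal to $2$. Then $f^\dagger=f(0,2)=1$ but $f(1,1)=0$, so $(\dagger)$ fails.\qed

\section{Proof of Proposition~\ref{prop:cover}(2)}\label{app:cover}

Let $\CC$ be a guarded Conway category satisfying $\Gamma(\GG)$, with $\GG$ sufficient. We build an ordinary Conway category from $\CC$ and apply Theorem~\ref{thm:esik} to it. The idea of completing a partial dagger by choosing a solution of $x=x$ goes back to pointed iterative theories~\cite{BEW80}; see also~\cite{EH11}.

We use the scalar axiomatization of Conway theories (\cite[Section~6.2]{BE93}; see also~\cite{E90}). Suppose that an abstract clone $(T_n)_{n\ge0}$ has operations $\mu x\colon T_{1+n}\to T_n$ that commute with substitution for the other variables and satisfy
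\begin{equation}\label{eq:scalar}
\mu x.\,s[t/x]=s[(\mu x.\,t[s/x])/x],\qquad \mu x.\mu y.\,t=\mu x.\,t[x/y].
\end{equation}
Then its Lawvere theory is a Conway category, with systems solved one unknown at a time by the Beki\v c formula.

\subsection{An Unguarded Theory}

Fix objects $X$, $A$ and a morphism $\bot\colon A\to X$ of $\CC$. Let
\[
T_n=\{x_1,\dots,x_n\}\ \sqcup\ \CC((\lat X)^n\times A,X).
\]
We call the elements of the first summand \emph{variables} and those of the second \emph{guarded}. For $t\in T_n$ define $\bar t\colon(\lat X)^n\times A\to\lat X$ by $\bar x_i=\pi_i$ and $\bar f=p\cdot f$. Define substitution by
\[
x_i[\vec s\,]=s_i,\qquad f[\vec s\,]=f\cdot\tup{\bar s_1,\dots,\bar s_n,\pi_A}.
\]
Then $\overline{t[\vec s\,]}=\bar t\cdot\tup{\bar s_1,\dots,\bar s_n,\pi_A}$, which gives associativity. The unit laws are clear, so $T$ is a clone. Writing $\bot$ also for $\bot\cdot\pi_A$, put
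\[
\mu x.\,x=\bot,\qquad \mu x.\,y=y\ \text{ for a variable }y\ne x,\qquad \mu x.\,f=f^\dagger\ \text{ for guarded }f.
\]
This commutes with substitution by (P). The first identity in~\eqref{eq:scalar} is trivial if $s$ is a variable. It follows from $(\dagger)$ if $s$ is guarded and $t$ is a variable. If both are guarded, it is (D), which holds by Theorem~\ref{thm:dinat}. The second identity is $(\dagger\dagger)$ for guarded $t$ and is immediate for variables.

Thus $T$ gives a Conway category. If all right-hand sides of a system $F$ are guarded, its solution in $T$ is $F^\ddagger$. Indeed, substitution of a guarded element inserts $p$, so the Beki\v c formula in $T$ is the formula of Lemma~\ref{lem:elim}, and induction on the number of unknowns applies.

\subsection{Group Identities in the Theory}

Let $G\in\GG$. An instance of $\Gamma(G)$ in $T$ is given by elements $t_1,\dots,t_k$ in variables $x_{h,l}$ ($h\in G$, $l\le k$) and further parameters. It asserts that $x_{g,l}$ and $x_l$ receive the same solution in the systems
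\[
x_{g,l}=t_l[x_{gh,l'}/x_{h,l'}]_{h,l'}\qquad\text{and}\qquad x_l=t_l[x_{l'}/x_{h,l'}]_{h,l'} .
\]
If all $t_l$ are guarded, this is $\Gamma(G)$ in $\CC$ for the object $X^k$, applied to $\tup{t_l}_l$ precomposed with $\can\colon\lat(X^k)\to(\lat X)^k$ in each of the $|G|$ recursive arguments.

Otherwise, eliminate from both systems the unknowns whose $t_l$ is a variable. Starting from such an unknown, follow the equations $x_{g,l}=x_{gh,l'}$. The resulting sequence of second indices does not depend on $g$ and is the same in the second system. There are three possibilities.
\begin{itemize}
\item It ends in a parameter. By the fixpoint identity, $x_{g,l}$ and $x_l$ are both replaced by that parameter.
\item It ends in an index $l^*$ with $t_{l^*}$ guarded. Then $x_l$ is replaced by $x_{l^*}$, and $x_{g,l}$ by $x_{gh_l,l^*}$, where $h_l$ does not depend on $g$.
\item It is infinite. The unknowns of this kind form a closed subsystem without parameters. Its solution is $\bot$ in each component, because the variables together with $\bot$ are closed under substitution and $\mu$.
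\end{itemize}
These replacements commute with left multiplication on the first index. So the remaining systems form an instance of $\Gamma(G)$ with guarded right-hand sides, and their solutions agree. Substituting back gives agreement at the eliminated unknowns.

By Theorem~\ref{thm:esik}, $T$ satisfies every identity that holds in $\cpob$.

\subsection{Back to Guarded Systems}

Consider data as in~\eqref{eq:cover}. Take $X=\prod_JY_j$ and $\bot=F'^\ddagger$. Define $\hat K_j\colon(\lat X)^{m_j}\times A\to X$ by letting its $j$th component be $K_j((\lat\pi_{c(j,k)}(z_k))_k,a)$ and its other components be those of $\bot(a)$. Let $\hat F$ and $\hat F'$ be the systems obtained from~\eqref{eq:cover} with $\hat K$ in place of $K$. In $T$ they read
\[
x_i=\hat K_{qi}((x_{d(i,k)})_k)\quad(i\in I),\qquad\qquad x_j=\hat K_j((x_{c(j,k)})_k)\quad(j\in J).
\]
For any two systems of this form in $\cpob$, the Kleene approximants of $x_i$ and $x_{qi}$ coincide, and hence so do their least solutions. The same identity holds in $T$, so $(\hat F^\ddagger)_i=(\hat F'^\ddagger)_{qi}$.

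Let $g=\prod_I\pi_{qi}\colon X^I\to\prod_IY_{qi}$ and $\tilde g=\prod_I\lat\pi_{qi}$. Since $q(d(i,k))=c(qi,k)$, the system $\hat F$ uses each $z_i$ only through $\lat\pi_{qi}(z_i)$. Thus $\hat F=H\cdot(\tilde g\times A)$, where $H_i$ has $qi$th component $F_i$ and its other components are those of $\bot$. Clearly $g\cdot H=F$. Lemma~\ref{lem:change} gives $(F^\ddagger)_i=\pi_{qi}\cdot(\hat F^\ddagger)_i$. In the same way $(F'^\ddagger)_j=\pi_j\cdot(\hat F'^\ddagger)_j$. The covering identity follows.\qed

\section{Proof of Theorem~\ref{thm:std}}\label{app:std}

All categories in (1)--(4) are guarded iteration categories with a standard delay, so (5) implies the other conditions. Also (4) implies (1). It remains to show that each of (1)--(3) implies that the identity holds in every guarded iteration category with a standard delay. The first two subsections apply in any such category.

\subsection{Moving Delays to the Symbols}

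\begin{lemma}\label{lem:push}
For $f\colon\lat X\times A\to X$, let $f'=\lat f\cdot\can^{-1}\colon\lat\lat X\times\lat A\to\lat X$. Then $\lat(f^\dagger)=f'^\dagger$.
\end{lemma}
\begin{proof}
Apply $(\mathrm D_1)$ to the projection $\pi\colon\lat X\times A\to\lat X$ and $f$. Since $\pi\triangleright f=f'\cdot(\lat\lat X\times p_A)$, we obtain $f^\dagger=f\cdot\tup{f'^\dagger\cdot p,A}$ using (P). By naturality of $p$ and $(\dagger)$,
\[
p\cdot f^\dagger=f'\cdot\tup{p\cdot f'^\dagger\cdot p,\ p}=f'^\dagger\cdot p .
\]
Applying $\lat$ and using $\lat p=p\lat$ gives $p\cdot\lat(f^\dagger)=\lat(f'^\dagger)\cdot p=p\cdot f'^\dagger$. Finally, apply $\lat$ to $(\dagger)$ for $f$:
\[
\lat(f^\dagger)=f'\cdot\tup{p\cdot\lat(f^\dagger),\lat A}=f'\cdot\tup{p\cdot f'^\dagger,\lat A}=f'^\dagger.\qedhere
\]
\end{proof}

So $\lat$ can be pushed through daggers, as well as through composites and tuples. Call a type \emph{flat} if its factors have the form $\lat^kb$ with $b$ a sort. The isomorphisms $\can$ identify every type with a flat one. Under this identification, $p$ acts factorwise, and $\lat^m\pi$ and $\lat^m\can^{-1}$ become tuples of projections. By (C) and (P), a dagger becomes the solution of a system with one unknown per factor. Replacing each symbol by the components of its conjugate under these isomorphisms, we may assume that all symbols have the form
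\[
\sigma\colon(\lat^{k_1}b_1,\dots,\lat^{k_n}b_n)\to\lat^kb .
\]
By Lemma~\ref{lem:nets}(1), each term is now the value of a \emph{flat net}: its nodes carry flat factors, its delay nodes have one argument, and its operation nodes have labels $\lat^m\sigma$, with $\can^{-1}$ suppressed. This net does not depend on the category or the interpretation.

\subsection{Retiming}

Skipping the delay nodes of a flat net gives a \emph{skeleton} $\Theta$: a finite graph of inputs and nodes $v=\sigma(\vec w)$, with a list of outputs. This is well defined, since the depth of types decreases along a chain of delay nodes.

Given a map $\lambda$ from the nodes of $\Theta$ to $\mathbb N$, define the \emph{slack} of the $j$th edge out of $v=\sigma(\vec w)$, with $\sigma$ typed as above, to be
\[
\lambda(v)-k+k_j-\lambda(w_j).
\]
The slack of an output $o$ of prescribed type $\lat^mb$ is $m-\lambda(o)$. We call $\lambda$ a \emph{timing} if it assigns to each input the depth of its type, $\lambda(v)\ge k$ for each $v=\sigma(\vec w)$, all slacks are nonnegative, and each cycle has an edge of positive slack. The total slack of a cycle does not depend on $\lambda$. It follows that the pointwise minimum of two timings is a timing.

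A timing defines a flat net $N(\Theta,\lambda)$: label $v$ by $\lat^{\lambda(v)-k}\sigma$, and insert on each edge and output as many delay nodes as its slack. If $N$ is a flat net with skeleton $\Theta$, the depths of its types give a timing $\lambda$, and there is an evident homomorphism $N(\Theta,\lambda)\to N$.

The next lemma moves delays across operations, as in the retiming of circuits~\cite{LS91}. A link between retiming and dinaturality also appears in~\cite{SK19}.

\begin{lemma}\label{lem:retime}
The value of $N(\Theta,\lambda)$ does not depend on the timing $\lambda$.
\end{lemma}
\begin{proof}
By taking minima, it suffices to compare distinct timings $\lambda\le\lambda'$. Let $W$ be the set of nodes at which they differ; it contains no input. The edges of $\lambda$-slack $0$ form an acyclic graph, so some $w\in W$ is not the target of such an edge from $W$. An edge to $w$ from outside $W$, or an output at $w$, has $\lambda$-slack at least $\lambda'(w)-\lambda(w)>0$. Thus every use of $w$ has positive slack, and raising $\lambda(w)$ by one gives a timing $\lambda^+\le\lambda'$. By induction on $\sum_v(\lambda'(v)-\lambda(v))$, it suffices to compare $\lambda$ with $\lambda^+$.

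In $N(\Theta,\lambda)$, the node $w=f(u_1,\dots,u_n)$ is used only by delay nodes. Merge these into one node $v=p(w)$, or add such a node if there is none. By Lemma~\ref{lem:nets}(3), the value is unchanged. Now delete $w$ and replace the equation of $v$ by
\[
v=(\lat f\cdot\can^{-1})(v_1,\dots,v_n),\qquad v_j=p(u_j),
\]
with new nodes $v_j$. The result is $N(\Theta,\lambda^+)$, with $v$ in the role of $w$.

Before this replacement, the system has the form $g\cdot H$, where $g=f\times\id$ and $H$ consists of $\cut{u_1},\dots,\cut{u_n}$ and the components at the delay nodes other than $v$. Let $O$ be the output map. After the replacement, the system and output map are $H\cdot(\tilde g\times A)$ and $O\cdot(\tilde g\times A)$, where $\tilde g=(\lat f\cdot\can^{-1})\times\id$. Since $\can\cdot\lat g=\tilde g\cdot\can$, the values agree by Lemma~\ref{lem:change}.
\end{proof}

\subsection{Comparing Skeletons}

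Let $N(\Theta,\lambda)$ and $N(\Theta',\lambda')$ represent the two sides of the identity. In both $\cms_r$ and $\cpob$, the delay changes neither underlying sets nor underlying maps, and $p$ is the identity on points. Interpret all sorts by one object and the symbols by injective maps with disjoint images. Evaluate at distinct points $\inn_i$ outside these images. In $\cms_r$, use $U$ and the constructors of Construction~\ref{con:generic}, with prefixes long enough to make them non-expansive. In $\cpob$, use the cpo of finite and infinite partial trees over the symbols and the constants $\inn_i$.

If (2) or (3) holds, corresponding outputs have equal values under the respective interpretation. If (1) holds, the same is true for the interpretation in $\cms_{1/2}$, by the comparison of~\cite[Section~5]{BMSS12}. In detail, all spaces involved are ultrametric. Send such a space $X$ to the presheaf whose $n$th set is the quotient of $X$ by the relation $d(x,y)\le2^{-n-1}$. This functor is faithful, and it preserves finite products, $\lat$ and $p$ up to canonical isomorphism. By uniqueness it preserves $\dagger$, so it reflects equality of the interpreted terms.

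In each case, nodes of $\Theta$ and $\Theta'$ with equal values are corresponding inputs, or have the same symbol and arguments with equal values. So the pairs of nodes with equal values form a graph $\Theta''$ whose projections $q$ and $q'$ to $\Theta$ and $\Theta'$ preserve all structure. The maps $\lambda q$ and $\lambda'q'$ are timings of $\Theta''$, since every edge and output has the same slack as its image. The projections extend to homomorphisms
\[
N(\Theta'',\lambda q)\to N(\Theta,\lambda),\qquad N(\Theta'',\lambda'q')\to N(\Theta',\lambda').
\]
By Lemmas~\ref{lem:nets}(3) and~\ref{lem:retime}, all four nets have the same value in every guarded iteration category with a standard delay. By Proposition~\ref{prop:cover}(2), this gives (5).\qed

\end{document}
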